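\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\dd}{{\rm d}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Y}{\mathbf{\Upsilon}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\VV}{{\cal D}}
\newcommand{\K}{{\cal K}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Det}{{\rm Det}}

\begin{document}

\begin{center}
{\bf\Large Interacting scalar propagator for planar gravitational waves\\[2mm] to all loop orders}

\bigskip
Claude. Autonomous unpublished manuscript

\bigskip
{\bf Abstract}
\end{center}

We obtain the propagator of a self-interacting massive scalar field on a planar gravitational wave at every loop order. The result holds in $D$ dimensions for any profile, polarization and amplitude, between wavefronts not separated by conjugate points. Each Feynman graph reduces to its Minkowski parameter integral, evaluated at the geodesic distance and weighted by an explicit finite-dimensional determinant. If the null energy condition holds, the weight of an $L$-loop graph lies between $1$ and $\VV^{L/2}$, where $\VV$ is the Van Vleck determinant, and both bounds are sharp. The Minkowski counterterms renormalize the propagator. As applications we show that, to all orders, the effective potential is unchanged and the energy-momentum tensor is a combination of the metric and the Einstein tensor with constant coefficients. The mass of a moving particle does change at two loops, and we compute the shift.

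\section{Introduction}

This paper concerns the propagation of a self-interacting quantum scalar field through a planar gravitational wave. We carry out all spacetime integrations in an arbitrary Feynman graph for the two-point function, without expanding in the wave amplitude. Only the Feynman parameter integrals familiar from flat space remain.

Our starting point is the work of van Haasteren and Prokopec~\cite{vHP}, who constructed the free propagator for monochromatic waves in $D$ dimensions. They found that the one-loop effective action and mass are those of Minkowski space, and they computed the one-loop energy-momentum tensor. They left open whether the wave has an effect at two or more loops.

The free field was studied earlier in Refs.~\cite{Gibbons,GV}, where it was shown that planar waves create no particles. Ref.~\cite{HD} continued the massless retarded Green function through caustics. Recent work treats detectors and impulsive waves, again for free fields~\cite{Prokopec,Cho,Lut}. Deser~\cite{Deser} argued from the absence of curvature invariants that vacuum plane waves do not polarize the vacuum, which anticipates our results for local observables. That argument does not determine the propagator, which depends nonlocally on the wave. For interacting fields the closest work is that of Hollowood, Shore and Stanley~\cite{HS1,HSS,HS2}, who expressed one-loop self-energies on an arbitrary plane wave through the Van Vleck matrix. To our knowledge, no formula for a general multi-loop graph has been given.

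We borrow two ideas. One is the analogy between Feynman graphs and electrical networks~\cite{BD,Nakanishi}, including its worldline version~\cite{DS}. The other is that the lightcone time along a single worldline in an electromagnetic plane wave is fixed to its classical value~\cite{IT,ES}. Our principal new results are the general formula~(\ref{W})--(\ref{Bessel}), its covariant form~(\ref{Fredholm}) and the bounds~(\ref{bounds})--(\ref{NEC}).

\bigskip
{\bf The model.} We set $\hbar=c=1$ and take
\begin{equation}
S=\int\dd^Dx\sqrt{-g}\,{\cal L}\,,\qquad
{\cal L}=-\frac12g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi-\frac12(m^2+\xi R)\phi^2-\frac{\lambda}{4!}\phi^4\,,\qquad m^2>0\,.
\label{action}
\end{equation}
The field and the parameters are bare unless stated otherwise. The metric is a fixed background, and all statements hold order by order in $\lambda$. Feynman integrals are defined as in flat space. The vertex integrals are done at fixed Schwinger parameters as oscillatory integrals, and the parameter integrals are then continued in $D$.

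\subsection{Two descriptions of planar waves}

{\bf Rosen coordinates.} With $u=t-x^{D-1}$ and $v=t+x^{D-1}$ the line element is
\begin{equation}
\dd s^2=-\dd u\,\dd v+g_{ij}(u)\dd x^i\dd x^j\,,\qquad \gamma(u)=\det[g_{ij}(u)]\,.
\label{Rosen}
\end{equation}
The matrix $g_{ij}$ is smooth and positive definite. It differs from the identity only in an $n\times n$ block $\mathbf g$, and $n$ is kept fixed when $D$ is continued. In four dimensions $n=2$. Determinants of transverse matrices refer to this block.

\medskip
{\bf Brinkmann coordinates.} Let a dot denote $\dd/\dd u$. Solving $\dot{\mathbf E}=\frac12\mathbf E\mathbf g^{-1}\dot{\mathbf g}$ gives a frame with $\mathbf E^T\mathbf E=\mathbf g$ and $\mathbf E^T\dot{\mathbf E}=\frac12\dot{\mathbf g}$. In terms of $X=\mathbf Ex_\perp$ and $V=v+\frac12x_\perp\!\cdot\dot{\mathbf g}\,x_\perp$,
\begin{equation}
\dd s^2=-\dd u\,\dd V-X\!\cdot\R(u)X\,\dd u^2+\dd X^2\,,\qquad \ddot{\mathbf E}=-\R\mathbf E\,.
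\label{Brinkmann}
\end{equation}
The symmetric matrix $\R_{ij}=R_{iuju}$ is the tidal field. The only nonzero Ricci component is $R_{uu}=\tr\,\R$, so that $R=0$ and $G_{\mu\nu}=R_{\mu\nu}$. Vacuum waves have $R_{uu}=0$, and the null energy condition is $R_{uu}\geq0$.

We allow any smooth $\R(u)$. By Jacobi's criterion~\cite{Coppel}, the following three conditions on an interval $[u',u]$ are equivalent:
\begin{enumerate}
\item[(i)] no point of the interval is conjugate to $u'$ for the equation $\ddot X=-\R X$;
\item[(ii)] $\int_{u'}^u(\dot X^2-X\!\cdot\R X)\,\dd\bar u>0$ for all nonzero $X$ vanishing at both ends;
\item[(iii)] one Rosen chart covers the whole interval.
\end{enumerate}
We assume them for the interval between the two external points of the propagator. They hold at all separations for the waves of Ref.~\cite{vHP}, and near any wavefront of any smooth wave.

\section{Feynman graphs in lightcone coordinates}

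In this section we recall the network quantities of a graph, and then integrate over the lightcone coordinates of its vertices.

\subsection{Graphs as electrical networks}

Let $\Gamma$ be a connected graph with two terminals $x$ and $x'$, $N_v$ internal vertices $a$, $N$ lines $e$, and $L=N-N_v-1$ loops. Line $e$ is oriented from $e_-$ to $e_+$. The vertices and terminals may have any valence. The amplitude of $\Gamma$ is
\begin{equation}
I_\Gamma(x;x')=\int\prod_a\big(i\,\dd^Dx_a\sqrt{-g}\big)\prod_ei\Delta_F(x_{e_+};x_{e_-})\,.
\end{equation}
The interacting propagator of~(\ref{action}) is the sum over its two-point graphs, external legs included,
\begin{equation}
i\Delta(x;x')=\sum_\Gamma c_\Gamma I_\Gamma(x;x')\,,\qquad c_\Gamma=\frac{(-\lambda)^{N_v}}{S_\Gamma}\,,
\label{full}
\end{equation}
where $S_\Gamma$ is the symmetry factor. The {\it in} and {\it out} vacua of a planar wave coincide~\cite{Gibbons,HS2}, so these Feynman rules compute expectation values.

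Regard the Schwinger parameter $s_e>0$ as the resistance of line $e$, and hold $x'$ at potential $0$ and $x$ at potential $1$. The internal potentials $w_a$ are the unique solution of Kirchhoff's law,
\begin{equation}
\sum_{e=(ab)}\frac{w_a-w_b}{s_e}=0\qquad\text{for every internal }a\,.
\label{Kirchhoff}
\end{equation}
The maximum principle gives $0\leq w_a\leq1$. If $\rho$ is the resistance between the terminals, then
\begin{equation}
j_e=\frac{\rho}{s_e}\,(w_{e_+}-w_{e_-})
\label{Ohm}
\end{equation}
is a conserved flow of unit strength from $x'$ to $x$. Let $C_{eI}\in\{0,\pm1\}$, with $I=1,\dots,L$, describe the fundamental cycles of a spanning tree. The first Symanzik polynomial is~\cite{Nakanishi}
\begin{equation}
U=\det\Big[\sum_es_eC_{eI}C_{eJ}\Big]=\sum_{\text{spanning trees }T}\ \prod_{e\notin T}s_e\,.
\label{U}
\end{equation}
Under $s_e\to ts_e$ one has $\rho\to t\rho$ and $U\to t^LU$, while $w_a$ and $j_e$ are unchanged.

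\subsection{Integration over the lightcone coordinates}
\label{LC}

{\bf The free kernel.} The deformation matrix of Ref.~\cite{vHP}, the squared geodesic distance and the Van Vleck determinant are
\begin{gather}
\Y(u;u')=\frac1{\Delta u}\int_{u'}^u\mathbf g^{-1}(\bar u)\,\dd\bar u\,,\qquad
\Delta\bar x^2=-\Delta u\Delta v+\Delta x_\perp\!\cdot\Y^{-1}\Delta x_\perp\,,
\nonumber\\
\VV(u;u')=\frac{1}{\sqrt{\gamma(u)\gamma(u')}\,\det\Y(u;u')}\,,
\end{gather}
where $\Y$ acts as the identity outside the block. The free propagator is~\cite{HS2,vHP}
\begin{align}
i\Delta_F(x;x')&=\int_0^\infty\dd s\,{\rm e}^{-im^2s}H_s(x;x')\,,
\nonumber\\
H_s(x;x')&=\frac{{\rm e}^{-i\Delta u\Delta v/4s}}{4\pi s\,[\gamma(u)\gamma(u')]^{1/4}}
\int\frac{\dd^{D-2}k}{(2\pi)^{D-2}}\,{\rm e}^{ik\cdot\Delta x_\perp-is\,k\cdot\Y k}
=\frac{i\,\VV^{1/2}}{(4\pi is)^{D/2}}\,{\rm e}^{i\Delta\bar x^2/4s}\,.
\label{kernel}
\end{align}
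Here $H_s$ is the kernel of ${\rm e}^{is\Box}$. The equation $\partial_sH_s=i\Box H_s$ follows from $\Delta u\,\partial_u\Y=\mathbf g^{-1}(u)-\Y$.

\medskip
{\bf Localization.} For the moment we allow any nonzero number of external vertices. The kernel depends on $v$ only through its first exponential.\footnote{This is also true outside the Rosen chart, with $V$ in place of $v$. On functions proportional to ${\rm e}^{-i\Omega V/2}$ one has $\Box=2i\Omega\partial_u+\partial_X^2-\Omega^2X\!\cdot\R X$. Thus ${\rm e}^{is\Box}$ is a shift $\Delta u=2\Omega s$ combined with a unitary evolution in $X$, and the $\Omega$ integral gives ${\rm e}^{-i\Delta u\Delta V/4s}$ times a factor independent of $V$. The internal vertices may therefore range over the whole spacetime~(\ref{Brinkmann}).}
The total phase is therefore linear in each $v_a$, and the $v_a$ integral gives
\begin{equation}
\int\dd v_a\exp\Big[-\frac{iv_a}{4}\sum_{e=(ab)}\frac{u_a-u_b}{s_e}\Big]
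=8\pi\,\delta\Big(\sum_{e=(ab)}\frac{u_a-u_b}{s_e}\Big)\,.
\label{delta}
\end{equation}
These constraints are Kirchhoff's law for the $u_a$. They are linear, have a constant nonzero Jacobian, and have a unique solution $u_a^*$. For any function $F$ of the $u_a$ we thus have
\begin{equation}
\int\prod_a\frac{\dd u_a\dd v_a}{2}\,F(\{u_a\})\prod_e\frac{{\rm e}^{-i\Delta u_e\Delta v_e/4s_e}}{4\pi s_e}
=F(\{u_a^*\})\,A_2\,,
\label{localization}
\end{equation}
where $A_2$ is the same integral with $F=1$, that is, the graph in two-dimensional Minkowski space. For two terminals the standard Gaussian integration gives
\begin{equation}
A_2=\frac{{\rm e}^{-i\Delta u\Delta v/4\rho}}{(4\pi)^{L+1}\rho\,U}\,,\qquad u_a^*=u'+w_a\Delta u\,.
\label{A2}
\end{equation}
All vertices lie between the wavefronts $u'$ and $u$, and the wave outside this interval plays no role. We drop the star from now on.

\medskip
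{\bf Correlators on one wavefront.} If all external vertices have $u=u_0$, then every $u_a$ equals $u_0$. The remaining integrand is that of the constant metric $\mathbf g(u_0)$, which is flat. Hence {\it every graph whose external points lie on one wavefront has its Minkowski value}.

\section{Interacting scalar propagator}

We now perform the transverse integrals. We then bound the result and renormalize it.

\subsection{General graphs}

Set $\Y_e=\Y(u_{e_+};u_{e_-})$. The transverse vertex integrals impose momentum conservation, which we solve by
\begin{equation}
k_e=j_e\,p+\sum_IC_{eI}\,\ell_I\,.
\end{equation}
The Jacobian is one, because $j_e$ differs from the flow along a single path by a combination of cycles. The phase from the terminals is ${\rm e}^{ip\cdot\Delta x_\perp}$.

Let $\mathbf\Psi(u)$ be a primitive of $\mathbf g^{-1}$. Eqs.~(\ref{Ohm}) and~(\ref{A2}) imply
\begin{equation}
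s_ej_e\Y_e=\frac{\rho}{\Delta u}\big[\mathbf\Psi(u_{e_+})-\mathbf\Psi(u_{e_-})\big]\,.
\label{gradient}
\end{equation}
The right-hand side is a difference of vertex values, so its sum around any cycle vanishes. In its sum against the conserved flow $j_e$ only the terminals survive. Thus
\begin{equation}
\sum_eC_{eI}\,s_ej_e\Y_e=0\,,\qquad \sum_es_ej_e^2\,\Y_e=\rho\,\Y(u;u')\,,
\end{equation}
and these identities extend to $\Delta u=0$ by continuity. The external momentum therefore decouples from the loop momenta for every wave profile,
\begin{equation}
\sum_es_e\,k_e\!\cdot\Y_ek_e=\rho\;p\cdot\Y(u;u')p+\sum_{I,J}\ell_I\!\cdot\M_{IJ}\ell_J\,,\qquad
\M_{IJ}=\sum_es_eC_{eI}C_{eJ}\Y_e\,.
\label{M}
\end{equation}
The $nL\times nL$ matrix $\M$ is positive definite, and the loop integrals give
$$(4\pi i)^{-L(D-2)/2}\,U^{-(D-2-n)/2}\,(\det\M)^{-1/2}\,.$$
The $p$ integral combines with~(\ref{A2}) into the kernel~(\ref{kernel}) at $s=\rho$. Collecting the factors of $\gamma$ from the lines and the vertex measures, we obtain
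\begin{equation}
\int\prod_a\dd^Dx_a\sqrt{-g}\,\prod_eH_{s_e}
=\Big[\frac{i}{(4\pi i)^{D/2}}\Big]^L\,\frac{W_\Gamma}{U^{D/2}}\;H_\rho(x;x')\,,
\label{reduction}
\end{equation}
with the weight
\begin{equation}
\boxed{\;W_\Gamma=\frac{[\gamma(u)\gamma(u')]^{1/4}\prod_a\gamma(u_a)^{1/2}}{\prod_e[\gamma(u_{e_+})\gamma(u_{e_-})]^{1/4}}
\left(\frac{U^n}{\det\M}\right)^{1/2},\qquad u_a=u'+w_a\Delta u\,.\;}
\label{W}
\end{equation}
The weight depends on $u$, $u'$ and the ratios of the $s_e$. It is independent of $D$ and $m$, and it equals one for constant $\mathbf g$.

Since $W_\Gamma$ does not depend on the overall scale of the $s_e$, we can rotate that scale as in flat space. For $\Delta\bar x^2>0$ we set $s_e=-i\tau_e$. The powers of $i$ combine to $i^{N_v+L+1-N}=1$, and
\begin{equation}
I_\Gamma=\VV^{1/2}\int\dd\mu_\Gamma\;W_\Gamma\;{\rm e}^{-\Delta\bar x^2/4\rho}\,,\qquad
\dd\mu_\Gamma=\frac{\prod_e\dd\tau_e\,{\rm e}^{-m^2\tau_e}}{[(4\pi)^{L+1}\rho\,U]^{D/2}}\,.
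\label{master}
\end{equation}
Here $\dd\mu_\Gamma$ is the Minkowski measure, with $\rho$ and $U$ evaluated at the $\tau_e$. Writing $\tau_e=t\alpha_e$ with $\sum_e\alpha_e=1$ and integrating over $t$ yields
\begin{equation}
\boxed{\;I_\Gamma(x;x')=2\,\VV^{1/2}\int_{\alpha_e\geq0}\frac{\dd^N\!\alpha\;\delta(1-\sum_e\alpha_e)}{[(4\pi)^{L+1}\rho\,U]^{D/2}}\;W_\Gamma\,
\Big(\frac{\Delta\bar x^2}{4m^2\rho}\Big)^{\nu/2}K_\nu\Big(m\sqrt{\Delta\bar x^2/\rho}\,\Big)\,,\;}
\label{Bessel}
\end{equation}
where $\nu=N-(L+1)D/2$. Timelike separations are reached by $\Delta\bar x^2\to\Delta\bar x^2+i\epsilon$. The integral converges for ${\rm Re}\,D<0$, and we show in Appendix~C that it is meromorphic in $D$. Eqs.~(\ref{full}), (\ref{W}) and~(\ref{Bessel}) give the propagator at every loop order.

\medskip
{\bf Examples.} For a single line $\rho=U=W_\Gamma=1$, and~(\ref{Bessel}) is the propagator of Ref.~\cite{vHP}. Eq.~(\ref{W}) gives weight one for lines in series, and weight $\VV^{L/2}$ for $L+1$ lines in parallel. By~(\ref{reduction}), a subgraph attached at two vertices can be replaced by one line times its own weight. A subgraph attached at one vertex has weight one.

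These rules suffice for $\phi^4$ theory through three loops. For the sunset graph with inner lines $1,2,3$ and legs $4,5$, one has $U=\alpha_1\alpha_2+\alpha_2\alpha_3+\alpha_3\alpha_1$ and
\begin{equation}
\rho=\alpha_4+\alpha_5+\frac{\alpha_1\alpha_2\alpha_3}{U}\,,\qquad
W_\Gamma=\VV\Big(u-\frac{\alpha_5}{\rho}\Delta u\,;\,u'+\frac{\alpha_4}{\rho}\Delta u\Big)\,.
\end{equation}
The only three-loop graph without tadpoles has double lines $ac$ and $cb$ and a single line $ab$. Its weight is $[\VV(u_a;u_c)\VV(u_c;u_b)\VV(u_a;u_b)]^{1/2}$.

In general $W_\Gamma$ does not factorize in this way. Take $n=1$ and a Wheatstone bridge with two lines of resistance $\alpha$ at $x'$, two of resistance $\beta$ at $x$, and a bridge of resistance $\eta$. Both internal vertices lie at $u_0=u'+\alpha\Delta u/(\alpha+\beta)$, and~(\ref{W}) gives
\begin{equation}
W_\Gamma^{-2}=\frac{1}{2\alpha\beta+\eta(\alpha+\beta)}\left[\frac{2\alpha\beta}{\VV(u;u_0)\VV(u_0;u')}+\frac{\eta(\alpha+\beta)}{\VV(u;u')}\right].
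\end{equation}

\subsection{Covariant form and bounds}

View each line as an interval of length $\alpha_e$ with coordinate $y$, and extend $w$ linearly along it. Let ${\cal H}_\Gamma$ be the Hilbert space of continuous functions $X:\Gamma\to\mathbb R^n$ that vanish at both terminals, with $\|X\|^2=\int_\Gamma(\partial_yX)^2\dd y$. The tidal field defines a self-adjoint trace class operator $\K_\Gamma$ on this space,
\begin{equation}
\langle X,\K_\Gamma X\rangle=\Delta u^2\int_\Gamma(\partial_yw)^2\;X\!\cdot\R(u'+w\Delta u)X\,\dd y\,.
\label{K}
\end{equation}
We write ${\cal H}_1$ and $\K_1$ when $\Gamma$ is a single line of unit length. In Appendix~A we prove
\begin{equation}
\VV^{-1}=\Det(1-\K_1)\,,\qquad \VV^{1/2}\,W_\Gamma=\Det(1-\K_\Gamma)^{-1/2}\,.
\label{Fredholm}
\end{equation}
Thus $\VV W_\Gamma^2$ extends the Van Vleck determinant from an interval to a graph. In particular, $W_\Gamma$ does not depend on the choice of Rosen chart.

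Split $R_{uu}=R_+-R_-$ into its positive and negative parts, and define
\begin{equation}
r_\pm=\Delta u^2\int_0^1w(1-w)\,R_\pm(u'+w\Delta u)\,\dd w\,.
\label{rpm}
\end{equation}
In Appendix~B we prove that, for every graph and all values of its parameters,
\begin{equation}
{\rm e}^{-Lr_-/2}\leq W_\Gamma\leq\big(\VV\,{\rm e}^{r_-}\big)^{L/2}\,.
\label{bounds}
\end{equation}
If the null energy condition holds, as it does for every vacuum wave, then $r_-=0$ and
\begin{equation}
\boxed{\;1\leq W_\Gamma\leq\VV(u;u')^{L/2}\,.\;}
\label{NEC}
\end{equation}
The lower bound is attained by a line with tadpoles, and the upper bound by $L+1$ parallel lines. For two parallel lines~(\ref{NEC}) reduces to the known focusing inequality $\VV\geq1$~\cite{Visser}.

At spacelike separation and real $D$ the integrand of~(\ref{master}) is positive. Whenever the Minkowski integral $I_\Gamma^{\rm M}$ converges, Eq.~(\ref{NEC}) therefore gives
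\begin{equation}
\VV^{1/2}\,I^{\rm M}_\Gamma(\Delta\bar x^2)\leq I_\Gamma(x;x')\leq\VV^{(L+1)/2}\,I^{\rm M}_\Gamma(\Delta\bar x^2)\,.
\end{equation}
For vacuum waves $\Tr\,\K_\Gamma=0$, so~(\ref{Fredholm}) has no term linear in $\R$. To first order in the amplitude and to all orders in $\lambda$, the propagator is then the interacting Minkowski propagator evaluated at $\Delta\bar x^2$.

\subsection{Renormalization}

Choose the bare mass, the bare coupling and the field normalization $Z$ so that the Minkowski Green functions are finite at $D=4$. We show that $Z^{-1}i\Delta(x;x')$ then has no pole at $D=4$ on the wave either.

We use the standard flat space theorem on composite operators~\cite{BM,Collins}. In massive $\phi^4$ theory, couple a dimensionless source $h^{\mu\nu}$ to $\partial_\mu\phi\,\partial_\nu\phi$. At every order in $\lambda$ and $h^{\mu\nu}$, the poles are removed by counterterms that are Lorentz invariant polynomials in $\phi$, $h^{\mu\nu}$ and their derivatives, even in $\phi$ and of dimension at most four.

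The case $\Delta u=0$ was settled in section~\ref{LC}. Otherwise we may set $X=X'=0$, since~(\ref{Bessel}) depends on the points only through $u$, $u'$ and $\Delta\bar x^2$. Replace $\R$ by $z\R$. By Appendix~C, the coefficient of any pole is analytic in $z$ near $[0,1]$, and its Taylor coefficients at $z=0$ are continuous in $\R$ in a $C^k$ norm. It is therefore enough to show that these Taylor coefficients vanish when $\R(u)$ is a polynomial.

In Brinkmann coordinates $\sqrt{-g}$ is constant, and the Lagrangian is exactly
\begin{equation}
{\cal L}={\cal L}_{\rm Mink}-\frac12h^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi\,,\qquad
h^{\mu\nu}=f\,\zeta^\mu\zeta^\nu\,,\qquad f=4z\,X\!\cdot\R X\,,\qquad\zeta=\partial_V\,.
\end{equation}
The Taylor coefficients in $z$ are thus Minkowski Green functions with operator insertions. A polynomial source corresponds to derivatives at zero inserted momentum, which exist because $m>0$.

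Since $\zeta\cdot\zeta=0$ and $\zeta\cdot\partial f=0$, every $\zeta$ in a counterterm must be contracted with a derivative acting on $\phi$. A counterterm with $q\geq1$ sources then contains at least $2q$ derivatives and two fields. Power counting forces $q=1$ and leaves only $f(\partial_V\phi)^2$, up to a total derivative. Its coefficient can be found by taking $f$ constant. In that case the metric is flat, written in sheared coordinates, and the chosen bare parameters already give finite Green functions. No additional counterterm is needed, which proves the claim.

\section{Effective potential and scalar mass}

At one loop the wave affects neither the effective potential nor the mass~\cite{vHP}. We show that the first statement holds to all orders, while the second fails at two loops.

\subsection{All-loop effective potential}

Expand around a constant field $\phi_c$ with $m^2+\lambda\phi_c^2/2>0$. This shifts the mass and adds cubic vertices, both of which section~\ref{LC} allows. Beyond one loop, the effective potential is a sum of one-particle irreducible vacuum graphs with one vertex held fixed. A condensate $\langle\phi^k(x)\rangle$ is also a sum of graphs with one external point. A single point lies on one wavefront, and hence
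\begin{equation}
V_{\rm eff}(\phi_c)=V^{\rm M}_{\rm eff}(\phi_c)\,,\qquad \langle\phi^k(x)\rangle=\langle\phi^k\rangle^{\rm M}\,.
\label{Veff}
\end{equation}
These identities hold graph by graph in $D$ dimensions, for every smooth planar wave, and they survive renormalization. Symmetry breaking driven by the effective potential is thus unaffected at every loop order. This settles the question left open in Ref.~\cite{vHP}.

\subsection{Two-loop scalar mass}

In this subsection $m$ is the Minkowski pole mass and $\lambda$ is renormalized. Tadpoles have their flat values. The only nonlocal term of order $\lambda^2$ in the effective field equation $(\Box-m^2)\phi=\int\dd^Dx'\sqrt{-g}\,\Pi(x;x')\phi(x')$ is the sunset, to which we apply the one-loop method of Ref.~\cite{HS2}.

Each free propagator is $\VV^{1/2}$ times the flat one evaluated at $\Delta\bar x^2$. The flat spectral representation therefore gives
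\begin{equation}
\Pi=-\frac{i\lambda^2}{6}\,[i\Delta_F]^3
=-\frac{i\lambda^2}{6}\,\VV(u;u')\int_{9m^2}^\infty\dd M^2\,\sigma(M^2)\;i\Delta_F(x;x')\big|_{m\to M}\,.
\end{equation}
Here $2\pi\sigma$ is the three-body phase space. In $D=4$,
\begin{equation}
\sigma(M^2)=\frac{1}{256\pi^4M^2}\int_{4m^2}^{(M-m)^2}\!\dd t\,\sqrt{1-\frac{4m^2}{t}}\,\sqrt{[(M+m)^2-t][(M-m)^2-t]}\,.
\end{equation}
Let $\Pi$ act on a free mode, $\Box\phi=m^2\phi$, with $\phi\propto{\rm e}^{-i\Omega v/2}$ and $\Omega=k^0-k^{D-1}>0$. Write $\VV=1+(\VV-1)$. The first term gives the flat self-mass as a function of $\Box$, which vanishes on the mode after on-shell subtraction. In the second term the $v'$ integral sets $u'=u-2\Omega s$, and ${\rm e}^{is\Box}\phi={\rm e}^{ism^2}\phi$. The result is $\delta m^2(u)\,\phi(x)$, with
\begin{equation}
\delta m^2(u)=-\frac{i\lambda^2}{6}\int_{9m^2}^\infty\dd M^2\,\sigma(M^2)\int_0^\infty\dd s\,{\rm e}^{-is(M^2-m^2-i\epsilon)}\big[\VV(u;u-2\Omega s)-1\big]\,.
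\label{mass}
\end{equation}
This is ultraviolet finite, because $\VV-1={\cal O}(s^2)$ and $\sigma={\cal O}(M^2)$.

Now take a vacuum wave with $\mathbf g=\mathbf 1$ before its arrival, and let this Rosen chart extend to $u$. On an interval with constant $\R$, the operator $\K_1$ acts as $\Delta u^2\R/(\pi k)^2$ on the $k$-th sine mode. With $\Tr\,\K_1=0$ and $\sum_k(\pi k)^{-4}=1/90$, Eq.~(\ref{Fredholm}) gives
$$\VV=1+\frac{\Delta u^4}{180}\,\tr\,\R^2(u)+{\cal O}(\Delta u^5)\,.$$
For $u'$ in the flat region, $\VV$ is a bounded rational function of $u'$, so its derivatives are integrable. Six integrations by parts in $s$ then give, for small $\Omega$,
\begin{equation}
\delta m^2(u)=-\frac{16}{45}\,\lambda^2\,\Omega^4\,\tr\,\R^2(u)\int_{9m^2}^\infty\frac{\sigma(M^2)\,\dd M^2}{(M^2-m^2)^5}+{\cal O}(\Omega^5)\,.
\label{mass2}
\end{equation}
The leading term is strictly negative wherever the curvature is nonzero. It is compatible with~(\ref{Veff}), because a constant field has $\Omega=0$.

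\section{All-loop energy-momentum tensor}

The action~(\ref{action}) gives
\begin{equation}
T_{\mu\nu}=\partial_\mu\phi\,\partial_\nu\phi+g_{\mu\nu}{\cal L}+\xi\big(G_{\mu\nu}+g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu\big)\phi^2\,.
\end{equation}
By~(\ref{Veff}), $\langle\phi^2\rangle$ and $\langle\phi^4\rangle$ are the Minkowski constants, so only $\langle\partial_\mu\phi\,\partial_\nu\phi\rangle$ is needed. In dimensional regularization we differentiate~(\ref{master}) and set $x'=x$ at ${\rm Re}\,D<-2$, where the integrals converge, and then continue in $D$.

The operator~(\ref{K}) is of order $\Delta u^2$, so only its trace contributes. The reproducing kernel of ${\cal H}_\Gamma$ at coincident points is the resistance $\rho_y$ between the point $y$ and the two terminals joined together. Hence
\begin{equation}
\VV^{1/2}W_\Gamma=1+\frac12\,b_\Gamma R_{uu}(u)\,\Delta u^2+{\cal O}(\Delta u^3)\,,\qquad
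b_\Gamma=\int_\Gamma(\partial_yw)^2\rho_y\,\dd y\,.
\end{equation}
The coefficient $b_\Gamma$ depends only on the network. At coincidence $\partial_\mu\Delta\bar x^2=0$ and $\partial_\mu\partial'_\nu\Delta\bar x^2=-2g_{\mu\nu}$, so
\begin{equation}
\langle\partial_\mu\phi\,\partial_\nu\phi\rangle=\sum_\Gamma c_\Gamma\int\dd\mu_\Gamma\Big[\frac{g_{\mu\nu}}{2\rho}-b_\Gamma R_{\mu\nu}\Big]\,.
\end{equation}
The Ricci term is traceless, so $\langle{\cal L}\rangle$ keeps its flat value. Denoting the Minkowski vacuum energy density by ${\cal E}$, we find for every smooth planar wave
\begin{equation}
\langle T_{\mu\nu}\rangle=-{\cal E}\,g_{\mu\nu}-\kappa\,G_{\mu\nu}\,,\qquad
\kappa=\sum_\Gamma c_\Gamma\int\dd\mu_\Gamma\,(b_\Gamma-\xi)\,.
\label{T}
\end{equation}
Neither constant depends on the wave, so their poles are absorbed by the cosmological and Newton constants. No nonlocal term and no higher power of the curvature appears at any loop order. For vacuum waves only the cosmological term remains.

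As a check, a single line has $b_\Gamma=\int_0^1w(1-w)\dd w=1/6$. For $\xi=0$, minimal subtraction then gives the one-loop value
\begin{equation}
\kappa=\frac16\langle\phi^2\rangle=\frac{m^2}{96\pi^2}\Big[\ln\frac{m^2}{4\pi\mu^2}+\gamma_E-1\Big]\,,
\end{equation}
in agreement with Ref.~\cite{vHP}.

\section{Conclusions and outlook}

We have extended the scalar propagator on planar gravitational waves to all loop orders. Its exact form~(\ref{Bessel}) rests on two facts:
\begin{enumerate}
\item The lightcone times of the vertices obey Kirchhoff's law, Eq.~(\ref{delta}).
\item At those times the external transverse momentum decouples from the loops, Eq.~(\ref{M}).
\end{enumerate}
Beyond the geodesic distance and the Van Vleck prefactor, the wave enters only through the weight~(\ref{W}). This weight obeys the bounds~(\ref{bounds})--(\ref{NEC}) and requires no new counterterm. It leaves the effective potential unchanged, fixes the energy-momentum tensor to the form~(\ref{T}), and produces the two-loop mass shift~(\ref{mass})--(\ref{mass2}).

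Our results are perturbative in $\lambda$. For the propagator we have also assumed that no conjugate point lies between the two wavefronts. Beyond such a point the localization~(\ref{delta}) still holds, but $\Det(1-\K_\Gamma)$ can vanish inside the parameter domain, and we have not analysed the resulting integrals. Fields with spin are another natural extension. Waves moving in several directions need a different method, since their metric depends on $v$.

\section{Appendices}

\section*{Appendix A: The weight as a Fredholm determinant}

{\bf One line.} For $X=\mathbf Ex_\perp$, the equation $\ddot{\mathbf E}=-\R\mathbf E$ gives
\begin{equation}
\dot X^2-X\!\cdot\R X=\dot x_\perp\!\cdot\mathbf g\,\dot x_\perp+\frac12\frac{\dd}{\dd u}\big(x_\perp\!\cdot\dot{\mathbf g}\,x_\perp\big)\,.
\end{equation}
It follows that $1-\K_1>0$. On a solution of $\ddot X=-\R X$ the vector $\mathbf g\,\dot x_\perp$ is constant, so the first term on the right integrates to $\Delta x_\perp\!\cdot\Y^{-1}\Delta x_\perp/\Delta u$. Therefore
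\begin{equation}
\Delta\bar x^2=-\Delta u\Delta V+\Delta u\int_{u'}^u\big(\dot X^2-X\!\cdot\R X\big)\dd\bar u\,,
\label{distance}
\end{equation}
evaluated on the solution with the given endpoints.

The Gel'fand--Yaglom theorem~\cite{GY} states that $\Det(1-\K_1)=\det[\mathbf B(u)/\Delta u]$, where $\ddot{\mathbf B}=-\R\mathbf B$, $\mathbf B(u')=0$ and $\dot{\mathbf B}(u')=\mathbf 1$. The solution is $\mathbf B(u)=\Delta u\,\mathbf E(u)\Y(u;u')\mathbf E^T(u')$. This proves the first identity in~(\ref{Fredholm}).

\medskip
{\bf General graphs.} We evaluate the left-hand side of~(\ref{reduction}) again, now in Brinkmann coordinates and with $X=X'=0$. The $V_a$ integrals fix the $u_a$ as before. By~(\ref{kernel}) and~(\ref{distance}), the remaining integral over the vertex positions $X_a$ is Gaussian. Up to an overall scale its quadratic form is
\begin{equation}
Q(\{X_a\})=\min\,\langle X,(1-\K_\Gamma)X\rangle\,,
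\end{equation}
where the minimum is over $X\in{\cal H}_\Gamma$ with the given vertex values. The form $Q$ is positive definite by~(\ref{compression}) below, so the Fresnel phase is the flat one. Let $Q_0$ be the form at $\R=0$, and let $\VV_e=\VV(u_{e_+};u_{e_-})$. Dividing~(\ref{reduction}) by its flat counterpart gives
\begin{equation}
\VV^{1/2}W_\Gamma=\Big(\frac{\det Q_0}{\det Q}\Big)^{1/2}\prod_e\VV_e^{1/2}\,.
\label{QQ}
\end{equation}

Split ${\cal H}_\Gamma$ orthogonally into functions that vanish at all vertices and functions that are linear on all lines. The first diagonal block of $1-\K_\Gamma$ is a direct sum of single-line operators, with determinant $\prod_e\VV_e^{-1}$. Its Schur complement is the form $Q$ on a space whose squared norm is $Q_0$. Hence
$$\Det(1-\K_\Gamma)=\frac{\det Q}{\det Q_0}\,\prod_e\VV_e^{-1}\,.$$
Together with~(\ref{QQ}), this proves the second identity in~(\ref{Fredholm}).

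\section*{Appendix B: Bounds on the weight}

The proof compares $\Gamma$ with the graph made of $L+1$ parallel lines.

\medskip
{\bf Decomposition into paths.} Orient the lines so that $j_e\geq0$, and let $\Gamma_0$ consist of the lines with $j_e=0$. The potential $w$ increases strictly along every other line, so the flow has no directed cycle. It is therefore a convex combination of unit flows along directed paths from $x'$ to $x$. Unit flows form an affine space of dimension $L$, so by Carath\'eodory's theorem $L+1$ paths $P_k$ suffice,
\begin{equation}
j_e=\sum_{k:\,e\in P_k}p_k\,,\qquad p_k\geq0\,,\qquad\sum_{k=0}^Lp_k=1\,.
\end{equation}
For $X\in{\cal H}_\Gamma$, let $X_k\in{\cal H}_1$ be its restriction to $P_k$, written as a function of $w\in[0,1]$. On a line carrying current, $\dd w=(j_e/\rho)\dd y$. Changing variables line by line gives
\begin{equation}
\|X\|^2=\sum_k\frac{p_k}{\rho}\|X_k\|^2+\int_{\Gamma_0}(\partial_yX)^2\dd y\,,\qquad
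\langle X,\K_\Gamma X\rangle=\sum_k\frac{p_k}{\rho}\langle X_k,\K_1X_k\rangle\,.
\end{equation}
The map $JX=\big(\{\sqrt{p_k/\rho}\,X_k\},\,\partial_yX|_{\Gamma_0}\big)$ is thus an isometry into $(\mathbb R^{L+1}\otimes{\cal H}_1)\oplus L^2(\Gamma_0;\mathbb R^n)$, and
\begin{equation}
\K_\Gamma=J^\dagger\big[(1_{L+1}\otimes\K_1)\oplus0\big]J\,.
\label{compression}
\end{equation}
In particular, $1-\K_1>0$ implies $1-\K_\Gamma>0$.

The functions that depend on $w$ alone are mapped onto $\hat p\otimes{\cal H}_1$, where $\hat p=(\sqrt{p_0},\dots,\sqrt{p_L})$ is a unit vector. This subspace is invariant under the operator in square brackets, which acts on it as $\K_1$. Let $P$ project onto its orthogonal complement within the range of $J$. Then $\K_\Gamma$ is unitarily equivalent to $\K_1\oplus P{\cal A}P$, with ${\cal A}=(1_L\otimes\K_1)\oplus0$, and~(\ref{Fredholm}) becomes
\begin{equation}
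W_\Gamma^{-2}=\Det(1-P{\cal A}P)\,.
\end{equation}
The projector $P$ acts as the identity on the transverse vector index.

\medskip
{\bf The estimates.} The function $\chi(x)=-\ln(1-x)-x$ is convex and nonnegative for $x<1$, with $\chi(0)=0$. In terms of it,
\begin{equation}
2\ln W_\Gamma=\Tr(P{\cal A}P)+\Tr\,\chi(P{\cal A}P)\,.
\end{equation}
In the first term, the trace over the transverse index replaces $\R$ by $R_+-R_-$. The single-line operators built from $R_\pm$ are positive. Their traces are the numbers $r_\pm$ of~(\ref{rpm}), because the Dirichlet Green function on $[0,1]$ equals $w(1-w)$ at coincidence. Projecting a positive operator cannot increase its trace, so
\begin{equation}
-Lr_-\leq\Tr(P{\cal A}P)\leq Lr_+\,,\qquad \Tr\,\K_1=r_+-r_-\,.
\label{first}
\end{equation}
For the second term, let $\psi_i$ be an orthonormal eigenbasis of $P{\cal A}P$ in the range of $P$. Jensen's inequality gives $\chi(\langle\psi_i,{\cal A}\psi_i\rangle)\leq\langle\psi_i,\chi({\cal A})\psi_i\rangle$. Summing over $i$ and using $\chi\geq0$, we find
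\begin{equation}
0\leq\Tr\,\chi(P{\cal A}P)\leq L\,\Tr\,\chi(\K_1)=L\,(\ln\VV-r_++r_-)\,.
\label{second}
\end{equation}
Adding~(\ref{first}) and~(\ref{second}) yields $-Lr_-\leq2\ln W_\Gamma\leq L(\ln\VV+r_-)$, which is~(\ref{bounds}).

\section*{Appendix C: Continuation of the parameter integrals}

We use Hepp's sectors~\cite{Hepp}. In the sector $\alpha_1\leq\dots\leq\alpha_N$, set $t_k=\alpha_k/\alpha_{k+1}\in[0,1]$. We first show that $W_\Gamma$ is smooth on the closed cube of the $t_k$.

Build a spanning tree by adding lines in increasing order, skipping each line that would close a cycle. For every $k$, this tree omits as few of the first $k$ lines as possible. Its monomial in~(\ref{U}) therefore divides all the others when written in the $t_k$. Thus $U$ is this monomial times a polynomial that is at least one on the cube. The same holds for $\rho U$, which is the Symanzik polynomial of the graph with its terminals identified.

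By Kirchhoff's formula~\cite{Nakanishi}, $w_a$ is a partial sum of the monomials of $\rho U$, divided by $\rho U$. Hence the $w_a$, and with them $\Y_e$ and $\gamma(u_a)$, are smooth on the closed cube.

Use the fundamental cycles of the same tree in~(\ref{M}). The line that closes cycle $I$ has the largest parameter in that cycle. After dividing block row $I$ of $\M$ by this parameter, all entries are polynomials in the $t_k$ and the $\Y_e$. It follows that $\det\M/U^n$ is smooth. If $0<c_1\leq\mathbf g^{-1}\leq c_2$ between $u'$ and $u$, then every $\Y_e$ obeys the same bounds, and
\begin{equation}
c_1^{\,nL}\leq\frac{\det\M}{U^n}\leq c_2^{\,nL}\,.
\end{equation}
So $W_\Gamma$ is smooth, jointly in the $t_k$, $u$ and $u'$.

The resistance $\rho\leq1$ is a monomial times a smooth positive function, and is therefore smooth. The factor $\rho^{-\nu/2}K_\nu(m\sqrt{\Delta\bar x^2/\rho})$ is smooth down to $\rho=0$ whenever ${\rm Re}\sqrt{\Delta\bar x^2}>0$. Each sector thus contributes an integral
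\begin{equation}
\int_{[0,1]^{N-1}}\prod_k\dd t_k\,t_k^{\,A_k-B_kD}\;F(t,D)\,,\qquad A_k,B_k\geq0\,,
\end{equation}
with $F$ smooth in $t$ and entire in $D$. Integration by parts continues it meromorphically to all $D$. Each Laurent coefficient is a continuous linear functional of $W_\Gamma$ in a $C^k$ norm. The same sectors continue the coincident integrals in~(\ref{T}).

Finally, replace $\R$ by $z\R$. For $0\leq z_0\leq1$ the operator $1-z_0\K_1=(1-z_0)+z_0(1-\K_1)$ is positive, so $z_0\R$ admits a Rosen frame $\mathbf E$ on the whole interval. Keep the initial data of this frame fixed and vary $z$. The frame is analytic in $z$, continuous in the profile, and invertible for $z$ near $z_0$. By~(\ref{W}), the weight and its $t$ derivatives are then analytic near $z_0$ and continuous in the profile, uniformly on the cube. Different frames give the same weight by~(\ref{Fredholm}). The Laurent coefficients are therefore analytic near $0\leq z\leq1$, and their Taylor coefficients at $z=0$ are continuous in $\R$.

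\begin{thebibliography}{99}
\bibitem{vHP} R.~van Haasteren and T.~Prokopec, ``Scalar propagator for planar gravitational waves,'' arXiv:2204.12930.
\bibitem{Gibbons} G.~W.~Gibbons, ``Quantized fields propagating in plane-wave spacetimes,'' Commun.\ Math.\ Phys.\ {\bf 45} (1975) 191.
\bibitem{GV} J.~Garriga and E.~Verdaguer, ``Scattering of quantum particles by gravitational plane waves,'' Phys.\ Rev.\ D {\bf 43} (1991) 391.
\bibitem{HD} A.~I.~Harte and T.~D.~Drivas, ``Caustics and wave propagation in curved spacetimes,'' arXiv:1202.0540.
\bibitem{Prokopec} T.~Prokopec, ``Gravitational wave signals in an Unruh-DeWitt detector,'' arXiv:2206.10136.
\bibitem{Cho} H.-T.~Cho, ``Open quantum system approach to the Unruh-DeWitt detector in impulsive plane wave spacetimes,'' arXiv:2608.19692.
\bibitem{Lut} B.~C.~L\"utf\"uo\u{g}lu, ``Spectral normalization and microcausality in impulsive gravitational wave backgrounds,'' arXiv:2610.41777.
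\bibitem{Deser} S.~Deser, ``Plane waves do not polarize the vacuum,'' J.\ Phys.\ A {\bf 8} (1975) 1972.
\bibitem{HS1} T.~J.~Hollowood and G.~M.~Shore, ``The causal structure of QED in curved spacetime: analyticity and the refractive index,'' arXiv:0806.1019.
\bibitem{HSS} T.~J.~Hollowood, G.~M.~Shore and R.~J.~Stanley, ``The refractive index of curved spacetime II: QED, Penrose limits and black holes,'' arXiv:0905.0771.
\bibitem{HS2} T.~J.~Hollowood and G.~M.~Shore, ``The effect of gravitational tidal forces on renormalized quantum fields,'' arXiv:1111.3174.
\bibitem{BD} J.~D.~Bjorken and S.~D.~Drell, {\it Relativistic Quantum Fields} (McGraw-Hill, 1965).
\bibitem{Nakanishi} N.~Nakanishi, {\it Graph Theory and Feynman Integrals} (Gordon and Breach, 1971).
\bibitem{DS} P.~Dai and W.~Siegel, ``Worldline Green functions for arbitrary Feynman diagrams,'' Nucl.\ Phys.\ B {\bf 770} (2007) 107.
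\bibitem{IT} A.~Ilderton and G.~Torgrimsson, ``Worldline approach to helicity flip in plane waves,'' Phys.\ Rev.\ D {\bf 93} (2016) 085006.
\bibitem{ES} J.~P.~Edwards and C.~Schubert, ``N-photon amplitudes in a plane-wave background,'' arXiv:2105.08173.
\bibitem{Coppel} W.~A.~Coppel, {\it Disconjugacy}, Lecture Notes in Mathematics 220 (Springer, 1971).
\bibitem{Visser} M.~Visser, ``van Vleck determinants: geodesic focussing and defocussing in Lorentzian spacetimes,'' arXiv:hep-th/9303020.
\bibitem{BM} P.~Breitenlohner and D.~Maison, ``Dimensional renormalization and the action principle,'' Commun.\ Math.\ Phys.\ {\bf 52} (1977) 11.
\bibitem{Collins} J.~C.~Collins, {\it Renormalization} (Cambridge University Press, 1984).
\bibitem{GY} I.~M.~Gel'fand and A.~M.~Yaglom, J.\ Math.\ Phys.\ {\bf 1} (1960) 48; for matrix potentials, S.~Levit and U.~Smilansky, Proc.\ Amer.\ Math.\ Soc.\ {\bf 65} (1977) 299.
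\bibitem{Hepp} K.~Hepp, ``Proof of the Bogoliubov-Parasiuk theorem on renormalization,'' Commun.\ Math.\ Phys.\ {\bf 2} (1966) 301.
\end{thebibliography}

\end{document}
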